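\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mth}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\capc}{\mathbf{c}}
\newcommand{\parsig}{{\boldsymbol\sigma}}
\newcommand{\eps}{\epsilon}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\avg}{\frac{1}{2\pi}\int_0^{2\pi}}

\begin{document}

\title{A short proof of the small particle limits\\ for regularized Hastings-Levitov growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
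\maketitle

\begin{abstract}
We give a short proof of a theorem of Johansson Viklund, Sola and Turner: for every $\alpha>0$, regularized Hastings-Levitov clusters converge to growing disks as the particle capacity $\capc$ tends to $0$, provided that the regularization parameter satisfies $\parsig\gg(\log\capc^{-1})^{-1/2}$. The proof writes the logarithmic derivative of the cluster map as a telescoping sum. Each term is a martingale difference plus an error proportional to the deviation of one capacity from its deterministic value. Classical distortion estimates bound both parts for every realization of the cluster, and Azuma's inequality and one induction complete the argument. The resulting estimate on the capacities holds over longer time periods, and we deduce from it the same authors' scaling limits for the harmonic measure flow.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

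The growth models of Hastings and Levitov \cite{HL98} build a planar cluster by composing conformal maps, one for each arriving particle. They were proposed as continuum counterparts of diffusion-limited aggregation and of the Eden model. This paper concerns the regularized family $\mathrm{HL}(\alpha,\parsig)$ of Johansson Viklund, Sola and Turner \cite{JST15}, which we now describe.

Let $\Delta=\{z\in\CC\colon|z|>1\}$. For $t\geq0$, let $f_t$ be the conformal map from $\Delta$ onto $\Delta\setminus(1,1+d]$ with $f_t(z)=e^tz+\mathcal{O}(1)$ at infinity, where $e^t=1+d^2/(4+4d)$. It is determined by
\begin{equation}\label{slit}
\frac{(f_t(z)+1)^2}{f_t(z)}=e^t\,\frac{(z+1)^2}{z}.
\end{equation}
The rotated map $f_{t,\theta}(z)=e^{i\theta}f_t(e^{-i\theta}z)$ attaches a slit of capacity $t$ to the unit disk at $e^{i\theta}$. Take independent angles $\theta_1,\theta_2,\ldots$, uniform on $[0,2\pi)$, and positive parameters $\capc$, $\alpha$ and $\parsig$. Starting from $\Phi_0(z)=z$, set
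\begin{equation}\label{model}
c_n=\capc\,|\Phi_{n-1}'(e^{\parsig+i\theta_n})|^{-\alpha},\qquad
\Phi_n=\Phi_{n-1}\circ f_{c_n,\theta_n},\qquad n\geq1.
\end{equation}
The cluster with $n$ particles is the complement of $\Phi_n(\Delta)$. The derivative in \eqref{model} compensates for the distortion of the new particle by $\Phi_{n-1}$. It also makes $c_n$ depend on all of $\theta_1,\ldots,\theta_n$, and this dependence is the main difficulty in the model.

When $\alpha=0$ the building blocks are independent. Norris and Turner \cite{NT12,NT15} showed in that case that small particles produce disks, and that harmonic measure on the boundary evolves in the limit as the coalescing Brownian flow, or Brownian web. For $\alpha>0$ and $\parsig\gg(\log\capc^{-1})^{-1/2}$, the disk limit and the limits of the harmonic measure flow are the main results of \cite{JST15}. Norris, Silvestri and Turner \cite{NST24} have since obtained the disk limit for much smaller $\parsig$, under the restriction $\alpha\leq1$. For $\alpha>1$ we know of no proof other than the original one.

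The original proof of the disk limit has three stages. A shape theorem is first established for an auxiliary cluster with deterministic capacities, using martingales built from the inverse maps, stopping times and Kolmogorov's continuity criterion. The derivatives of the true and auxiliary maps are then compared, by means of perturbation estimates for the Loewner equation. Finally, the Loewner driving measures are shown to converge, and a continuity theorem from \cite{JST12} is applied.

We replace these three stages by a single decomposition of the true cluster map. There is no auxiliary cluster, no stopping time and no chaining. Beyond elementary complex analysis, the proof of the disk limit uses only two classical distortion inequalities and Azuma's inequality.

The closest earlier argument is the short treatment of $\mathrm{HL}(0)$ by Norris, Silvestri and Turner \cite[Section 2.1]{NST23}. From it we take the idea of comparing each particle with a dilation and telescoping, which produces martingale differences. Related martingale methods appear in \cite{Sil17} and, for deterministic capacities and $\alpha>0$, in \cite{LT19}. It is remarked in \cite[Section 2]{STV19}, without proof, that the methods of \cite{JST15} and \cite{NST23} can be combined to treat a related model with constant capacities and non-uniform angles. From \cite{JST15} we keep the deterministic comparison sequence and the use of a Gr\"onwall argument. Our contribution is to apply the telescoping to $\log\Phi_n'$ and to exchange capacities one term at a time, in the manner of Lindeberg, so that every term obeys a bound that does not depend on the cluster.

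Section \ref{overview} states the results and outlines the method. The estimates on conformal maps are proved in Section \ref{prelim} and the decomposition in Section \ref{decomposition}. Convergence of the capacities follows in Section \ref{capacities}, and convergence to disks in Section \ref{maps}. Section \ref{flows} treats the harmonic measure flow.

\section{Overview of results}\label{overview}

The three theorems below are due to \cite{JST15}. If the cluster stayed exactly round, with radius $e^{\tau}$, then \eqref{model} would give $d\tau/dn\approx\capc e^{-\alpha\tau}$. This suggests the definitions
\begin{equation}\label{star}
\tau_n=\frac1\alpha\log(1+\alpha\capc n),\qquad
c_{n+1}^*=\capc e^{-\alpha\tau_n}=\frac{\capc}{1+\alpha\capc n},\qquad n\geq0.
\end{equation}
The first result says that $c_n$ is close to $c_n^*$. Theorem \ref{capthm} gives a more general statement.

\begin{Mth}[Convergence of capacities]
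Fix $\alpha,T>0$ and let $\parsig\gg(\log\capc^{-1})^{-1/2}$. Then, as $\capc\to0$,
\[
\PP\Big(\max_{n\leq T/\capc}\Big|\log\frac{c_n}{c_n^*}\Big|>\alpha\capc^{1/6}\Big)\to0.
\]
\end{Mth}

The second is the main theorem, proved as Theorem \ref{diskthm}.

\begin{Mth}[Convergence of clusters to disks]
Fix $\alpha,T>0$ and let $\parsig\gg(\log\capc^{-1})^{-1/2}$. Then, as $\capc\to0$, the map $\Phi_{\lfloor T/\capc\rfloor}$ converges in probability, uniformly on compact subsets of $\Delta$, to
\[
\Psi_T(z)=(1+\alpha T)^{1/\alpha}z.
\]
\end{Mth}

Both proofs rest on two facts about $\log(\varphi\circ f_{t,\theta})'(z)$, valid for \emph{every} cluster map $\varphi$. Averaging over $\theta$ has exactly the effect of replacing the particle by the dilation $z\mapsto e^tz$. Also, after normalization at infinity, the dependence on $t$ is Lipschitz with constant $\mathcal{O}(\parsig^{-2})$ when $|z|\geq e^{\parsig}$. Together they give
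\[
\log\frac{\Phi_n'(z)}{\Phi_n'(\infty)}=\text{sum of martingale differences}+\mathcal{O}\Big(\parsig^{-2}\sum_{k\leq n}|c_k-c_k^*|\Big).
\]
For $n\leq T/\capc$ the martingale term has size $\capc^{1/2-o(1)}$. To find $c_{n+1}$ we need it only at the point $e^{\parsig+i\theta_{n+1}}$, which is independent of $\Phi_n$, so no uniformity in $z$ is required. Feeding the errors back into \eqref{model} amplifies them by a factor $\exp(\mathcal{O}(\parsig^{-2}))$, and this is $\capc^{-o(1)}$ under the hypothesis on $\parsig$.

The third result describes the first $\mathcal{O}(\capc^{-3/2})$ arrivals. See Theorems \ref{paththm} and \ref{flowthm} for the precise statements.

\begin{Mth}[Convergence of harmonic measure flow]
Let $\parsig\gg(\log\capc^{-1})^{-1/2}$ and $\alpha\capc^{-1/2}\to a\in[0,\infty]$, sufficiently slowly if $a=\infty$. Then the harmonic measure flow after $t\capc^{-3/2}$ arrivals converges to the coalescing Brownian flow on the circle, run on the clock
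\begin{equation}\label{clock}
v(t)=\begin{cases}
\frac{16}{3\pi}\,t,&a=0,\\[1mm]
\frac{32}{3\pi a}\big(1-(1+at)^{-1/2}\big),&0<a<\infty,\\[1mm]
0,&a=\infty.
\end{cases}
\end{equation}
\end{Mth}

Here the simplification lies in the estimate on the capacities. The passage from that estimate to the flow follows \cite{JST15} and \cite{NT15}. We write it out so that no result of \cite{JST15} is assumed.

\section{Preliminaries}\label{prelim}

\subsection*{Notation}

Let $\cF_n$ be the $\sigma$-algebra generated by $\theta_1,\ldots,\theta_n$, and put
\[
C_n=\sum_{k=1}^nc_k,\qquad C_n^*=\sum_{k=1}^nc_k^*,\qquad S_n=\sum_{k=1}^n|c_k-c_k^*|.
\]
Thus $\Phi_n'(\infty)=e^{C_n}$. Comparing the sum $C_n^*$ with the integral of the decreasing function $\capc/(1+\alpha\capc x)$ gives
\begin{equation}\label{riemann}
0\leq C_n^*-\tau_n\leq\capc,\qquad n\geq0.
\end{equation}
All limits are taken as $\capc\to0$ unless stated otherwise. The parameters $\alpha$ and $\parsig$ may depend on $\capc$, and $\alpha$ is always assumed to stay bounded.

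Let $\cU$ be the class of univalent maps $\varphi\colon\Delta\to\Delta$ with $\varphi(z)=\varphi'(\infty)z+\mathcal{O}(1)$ at infinity and $\varphi'(\infty)>0$. It is closed under composition. For $\varphi\in\cU$ define
\[
L\varphi(z)=\log\frac{\varphi'(z)}{\varphi'(\infty)},\qquad
H\varphi(z)=\log\frac{\varphi(z)}{\varphi'(\infty)z},
\]
taking the branches that are holomorphic on $\Delta\cup\{\infty\}$ and vanish at infinity. We use $L$ to control the capacities and $H$ to control the shape. The letter $U$ stands for either of them. In both cases
\begin{equation}\label{cocycle}
U(\varphi\circ f)=(U\varphi)\circ f+Uf,\qquad\varphi,f\in\cU.
\end{equation}

\subsection*{Estimates}

We need the following classical inequalities \cite[Chapters 2 and 3]{Dur83}. If $g$ is univalent in the unit disk, $g(0)=0$ and $|u|=\rho<1$, then
\begin{equation}\label{classical}
\left|\log\frac{ug'(u)}{g(u)}\right|\leq\log\frac{1+\rho}{1-\rho},\qquad
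\left|\frac{ug''(u)}{g'(u)}-\frac{2\rho^2}{1-\rho^2}\right|\leq\frac{4\rho}{1-\rho^2}.
\end{equation}
They imply $|ug'/g-1|\leq2\rho/(1-\rho)$ and $|ug''/g'|\leq4\rho/(1-\rho)$. Given $\varphi\in\cU$, take $g(u)=1/\varphi(1/u)$ and $u=1/z$. Then $z\varphi'/\varphi=ug'/g$ and $z\varphi''/\varphi'=2(ug'/g-1)-ug''/g'$, so
\begin{equation}\label{distortion}
\left|\frac{z\varphi'(z)}{\varphi(z)}-1\right|\leq\frac{2}{|z|-1},\qquad
\left|\frac{z\varphi''(z)}{\varphi'(z)}\right|\leq\frac{8}{|z|-1}.
\end{equation}

The next lemma contains everything we use about the addition of one particle.

\begin{lemma}\label{onestep}
Let $U\in\{L,H\}$, $\varphi\in\cU$ and $z\in\Delta$. For all $s,t\geq0$,
\begin{equation}\label{mean}
\avg U(\varphi\circ f_{t,\theta})(z)\,d\theta=U\varphi(e^tz),
\end{equation}
and, for every $\theta$,
\begin{equation}\label{lipschitz}
\big|U(\varphi\circ f_{t,\theta})(z)-U(\varphi\circ f_{s,\theta})(z)\big|\leq\frac{18\,|t-s|}{(\log|z|)^2}.
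\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cocycle}, the integrand in \eqref{mean} is the value at $\zeta=e^{i\theta}$ of the function
\[
\zeta\mapsto U\varphi\big(\zeta f_t(z/\zeta)\big)+Uf_t(z/\zeta).
\]
The Schwarz lemma gives $|f_t(w)|\geq|w|$, so $\zeta f_t(z/\zeta)\in\Delta$ and this function is holomorphic for $0<|\zeta|<|z|$. It tends to $U\varphi(e^tz)$ as $\zeta\to0$. Hence \eqref{mean} is the mean value property.

For \eqref{lipschitz}, write $\varphi_t=\varphi\circ f_{t,\theta}$, $\zeta=e^{i\theta}$ and $r=|z|$. Differentiating \eqref{slit} in $t$ and in $z$ gives Loewner's equation
\[
\partial_t\varphi_t(z)=z\varphi_t'(z)p(z),\qquad p(z)=\frac{z+\zeta}{z-\zeta}.
\]
Since $\varphi_t'(\infty)=e^t\varphi'(\infty)$ and $(zp)'=1-2\zeta^2/(z-\zeta)^2$, it follows that
\[
\partial_tL\varphi_t=p\,\frac{z\varphi_t''}{\varphi_t'}-\frac{2\zeta^2}{(z-\zeta)^2},\qquad
\partial_tH\varphi_t=p\,\frac{z\varphi_t'}{\varphi_t}-1.
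\]
Now $|p-1|\leq2/(r-1)$, and \eqref{distortion} applies to $\varphi_t$. Therefore
\[
|\partial_tL\varphi_t|\leq\frac{8(r+1)+2}{(r-1)^2},\qquad
|\partial_tH\varphi_t|\leq\Big(1+\frac{2}{r-1}\Big)^2-1=\frac{4r}{(r-1)^2}.
\]
Both bounds are at most $18r/(r-1)^2$. Finally, $(r-1)^2/r=4\sinh^2(\tfrac12\log r)\geq(\log r)^2$.
\end{proof}

\section{Comparison with deterministic capacities}\label{decomposition}

We now sum the one-step estimates. The following proposition holds for all values of the parameters, and assumes nothing about the size of the $c_k$.

\begin{proposition}\label{decomp}
Let $U\in\{L,H\}$, $n\geq0$ and $z\in\Delta$, and put $\kappa=18/(\log|z|)^2$. There is an $\cF_n$-measurable random variable $M_n(z)$, continuous in $z$, such that
\begin{equation}\label{split}
|U\Phi_n(z)-M_n(z)|\leq\kappa S_n,
\end{equation}
and $M_n(z)$ is a sum of $n$ martingale differences, each of modulus at most $2\kappa\capc$.
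\end{proposition}

\begin{proof}
For $0\leq k\leq n$ let $z_k=e^{C_n^*-C_k^*}z$. These points are deterministic, and $|z_k|\geq|z|$. Since $z_n=z$ and $U\Phi_0=0$,
\[
U\Phi_n(z)=\sum_{k=1}^n\big(U\Phi_k(z_k)-U\Phi_{k-1}(z_{k-1})\big).
\]
In the $k$th term we change the capacity of the $k$th particle to $c_k^*$ and leave the earlier particles as they are. That is, we set
\[
A_k(\theta)=U(\Phi_{k-1}\circ f_{c_k^*,\theta})(z_k),\qquad
\xi_k=A_k(\theta_k)-U\Phi_{k-1}(z_{k-1}),\qquad
M_n(z)=\sum_{k=1}^n\xi_k.
\]
By \eqref{lipschitz}, $|U\Phi_k(z_k)-A_k(\theta_k)|\leq\kappa|c_k-c_k^*|$. Summing over $k$ proves \eqref{split}.

Because $z_{k-1}=e^{c_k^*}z_k$, the identity \eqref{mean} says that $U\Phi_{k-1}(z_{k-1})$ is the average of $A_k$ over the circle. The function $A_k$ is $\cF_{k-1}$-measurable and $\theta_k$ is independent of $\cF_{k-1}$, so $\EE[\xi_k\mid\cF_{k-1}]=0$. Lastly, \eqref{lipschitz} with $s=0$ shows that all values of $A_k$ lie within $\kappa c_k^*\leq\kappa\capc$ of $U\Phi_{k-1}(z_k)$. So does their average, and hence $|\xi_k|\leq2\kappa\capc$.
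\end{proof}

Orthogonality of the $\xi_k$ and Azuma's inequality \cite{Azu67} give, for $N\geq\max(n,1)$ and $\eps>0$,
\begin{equation}\label{azuma}
\EE|M_n(z)|^2\leq4N\kappa^2\capc^2,\qquad
\PP\big(|\RRe M_n(z)|>\eps\big)\leq2\exp\Big(-\frac{\eps^2}{8N\kappa^2\capc^2}\Big).
\end{equation}

\section{Convergence of capacities}\label{capacities}

Let $N=N(\capc)\geq1$ be the number of particles. Our hypothesis on the regularization is that
\begin{equation}\label{hyp}
\liminf_{\capc\to0}\parsig^2\log\capc^{-1}>0
\quad\text{and}\quad
\parsig^2\log\capc^{-1}\geq512\log(1+\alpha\capc N)\ \text{ for small }\capc.
\end{equation}
This holds whenever $\parsig\gg(\log\capc^{-1})^{-1/2}$ and $\alpha\capc N$ is bounded.

\begin{theorem}\label{capthm}
Suppose that $N=\mathcal{O}(\capc^{-3/2})$ and that \eqref{hyp} holds. Put $\delta=\capc^{4/5}\sqrt N$, so that $\delta=\mathcal{O}(\capc^{1/20})$. Then, with probability tending to $1$,
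\begin{equation}\label{capbound}
\Big|\log\frac{c_n}{c_n^*}\Big|\leq\alpha\delta
\quad\text{and}\quad
|c_n-c_n^*|\leq2\alpha\delta c_n^*\qquad\text{for all }n\leq N.
\end{equation}
\end{theorem}

\begin{proof}
We use Proposition \ref{decomp} with $U=L$ on the circle $|z|=e^{\parsig}$, where $\kappa=18/\parsig^2=\mathcal{O}(\log\capc^{-1})$. Put $w_n=e^{\parsig+i\theta_{n+1}}$ and $\eps=\capc^{19/20}\sqrt N$. Since $w_n$ is independent of $\cF_n$, we may condition on it and apply \eqref{azuma}. This shows that the event
\[
\Omega=\{|\RRe M_n(w_n)|\leq\eps\text{ for all }n<N\}
\]
has probability at least $1-2N\exp(-\capc^{-1/10}/(8\kappa^2))$, which tends to $1$.

The rest of the proof is deterministic and takes place on $\Omega$. We take $\capc$ so small that $\capc\leq\eps$, $2\alpha\capc\leq1$, $\alpha\delta\leq1$ and
\begin{equation}\label{gain}
4\eps\exp(4\kappa\alpha C_N^*)\leq8\eps(1+\alpha\capc N)^{72/\parsig^2}\leq8\eps\capc^{-9/64}\leq\delta.
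\end{equation}
The three inequalities in \eqref{gain} follow from \eqref{riemann}, from \eqref{hyp}, and from $\frac{19}{20}-\frac9{64}>\frac45$, respectively. Define
\[
D_n=C_n-C_n^*,\qquad W_n=\RRe L\Phi_n(w_n)+C_n^*-\tau_n,\qquad b_n=2\eps+\kappa S_n.
\]
By \eqref{split} and \eqref{riemann}, $|W_n|\leq b_n$ for $n<N$. By \eqref{model} and \eqref{star},
\begin{equation}\label{feedback}
\log\frac{c_{n+1}}{c_{n+1}^*}=-\alpha\big(\log|\Phi_n'(w_n)|-\tau_n\big)=-\alpha(D_n+W_n).
\end{equation}
We show by induction that
\begin{equation}\label{induction}
|D_n|\leq b_n\leq2\eps\exp(4\kappa\alpha C_n^*),\qquad0\leq n\leq N.
\end{equation}
This is clear for $n=0$. Suppose that it holds for some $n<N$. Then $|D_n+W_n|\leq2b_n\leq\delta$ by \eqref{gain}. Since $0<(e^x-1)/x\leq2$ for $x\leq1$, we obtain from \eqref{feedback} that
\begin{equation}\label{eta}
c_{n+1}-c_{n+1}^*=-\eta(D_n+W_n)\quad\text{for some }\eta\text{ with }0\leq\eta\leq2\alpha c_{n+1}^*\leq1.
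\end{equation}
Thus $D_{n+1}=(1-\eta)D_n-\eta W_n$, which gives $|D_{n+1}|\leq b_n\leq b_{n+1}$. Moreover,
\[
b_{n+1}=b_n+\kappa\eta|D_n+W_n|\leq b_n(1+4\kappa\alpha c_{n+1}^*)\leq b_n\exp(4\kappa\alpha c_{n+1}^*).
\]
This proves \eqref{induction}. Along the way we have shown that $|D_n+W_n|\leq\delta$ for all $n<N$, so \eqref{capbound} follows from \eqref{feedback} and \eqref{eta}.
\end{proof}

\begin{remark}
For $N=\lfloor T/\capc\rfloor$ we have $\delta\leq\sqrt T\,\capc^{3/10}$, which implies the first theorem of Section \ref{overview}. The quantitative hypothesis in \cite[Theorem 6.2 and Section 8]{JST15} is the second condition in \eqref{hyp}, with $512$ replaced by a larger absolute constant.
\end{remark}

\section{Scaling limits for conformal maps}\label{maps}

The main theorem follows by applying the same decomposition with $U=H$.

\begin{theorem}\label{diskthm}
Fix $T>0$, let $N=\lfloor T/\capc\rfloor$, and suppose that $\parsig\gg(\log\capc^{-1})^{-1/2}$, or just that \eqref{hyp} holds. Then, for every $R>1$,
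\[
\sup_{|z|\geq R}\left|\frac{\Phi_N(z)}{(1+\alpha T)^{1/\alpha}z}-1\right|\to0\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
On the event \eqref{capbound} we have $S_N\leq2\alpha\delta C_N^*\leq2\alpha\delta T$, so $S_N\to0$ in probability. By \eqref{riemann},
\[
|C_N-\alpha^{-1}\log(1+\alpha T)|\leq S_N+2\capc.
\]
Since $\Phi_N(z)=z\exp(C_N+H\Phi_N(z))$, it remains to show that $\sup_{|z|\geq R}|H\Phi_N(z)|\to0$ in probability.

Fix $r\in(1,R)$ and let $\kappa=18/(\log r)^2$. The function $H\Phi_N$ is holomorphic on $\Delta\cup\{\infty\}$, so Poisson's formula on the circle $|z|=r$, followed by \eqref{split}, gives
\[
\sup_{|z|\geq R}|H\Phi_N(z)|\leq\frac{R+r}{R-r}\left(\avg|M_N(re^{i\theta})|\,d\theta+\kappa S_N\right).
\]
By \eqref{azuma}, the expectation of the average on the right is at most $2\kappa\sqrt{T\capc}$. Both terms therefore tend to $0$ in probability.
\end{proof}

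For fixed $\alpha$, this shows that the law of $\Phi_N$ converges weakly to the point mass at $\Psi_T$, which is the formulation in \cite[Theorem 7.2]{JST15}. If instead $\alpha\to0$, the limit is $z\mapsto e^Tz$.

\section{Scaling limits and phase transition for harmonic measure flows}\label{flows}

For $t\geq0$, let $h_t$ be the $2\pi$-periodic function with
\[
x+h_t(x)=2\arccos\big(e^{-t/2}\cos(x/2)\big),\qquad0\leq x<2\pi.
\]
By \eqref{slit}, the map $x\mapsto x+h_t(x)$ is the boundary action of $f_t^{-1}$ in angular coordinates. It is increasing and right-continuous on $\RR$. The harmonic measure flow is defined by $\bar\Gamma_{m,m}(x)=x$ and
\[
\bar\Gamma_{n,m}(x)=\bar\Gamma_{n-1,m}(x)+h_{c_n}\big(\bar\Gamma_{n-1,m}(x)-\theta_n\big),\qquad n>m.
\]

Put $N_t=\lfloor t\capc^{-3/2}\rfloor$. Throughout this section we assume that $\alpha\capc^{-1/2}\to a\in[0,\infty]$, and that \eqref{hyp} holds with $N=N_t$ for every $t>0$. If $a<\infty$, the second assumption follows from $\parsig\gg(\log\capc^{-1})^{-1/2}$. If $a=\infty$, it is the meaning of ``sufficiently slowly'' in Section \ref{overview}.

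We begin with some elementary bounds, versions of which appear in \cite{NT12,JST15}. Write $\|x\|$ for the distance from $x$ to $2\pi\ZZ$.

\begin{lemma}\label{hbounds}
For $t>0$, the function $h_t$ has mean zero and satisfies
\begin{gather}
|\partial_th_t(x)|\leq\frac{2}{\sqrt{\|x\|^2+4t}},\qquad
|h_t(x)|\leq\min\Big\{2\sqrt t,\frac{2t}{\|x\|}\Big\},\label{h1}\\
\avg h_t(\theta)^2\,d\theta\leq\frac{16}{3\pi}t^{3/2},\quad\text{with asymptotic equality as }t\to0,\label{h2}\\
\avg|h_t(x-\theta)h_t(y-\theta)|\,d\theta\leq\frac{12\,t^{7/4}}{\|x-y\|}.\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
We have $h_t(2\pi-x)=-h_t(x)$ for $0<x<2\pi$. So the mean is zero, and it suffices to consider $0\leq x<\pi$. There $\gamma=x+h_t(x)$ satisfies
\[
\partial_t\gamma=\cot(\gamma/2),\qquad\tan^2(\gamma/2)=e^t\tan^2(x/2)+e^t-1\geq(x^2+4t)/4.
\]
This gives the first bound in \eqref{h1}. Integrating in $t$ gives $0\leq h_t(x)\leq\sqrt{x^2+4t}-x$, and hence the second.

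The formula for $\tan^2(\gamma/2)$ also shows that $t^{-1/2}h_t(\sqrt t\,u)\to\sqrt{u^2+4}-u$ as $t\to0$, for each $u>0$. We have just seen that the limit is also an upper bound. Since $\int_0^\infty(\sqrt{u^2+4}-u)^2\,du=16/3$, dominated convergence gives \eqref{h2}.

For each $\theta$, one of $\|x-\theta\|$ and $\|y-\theta\|$ is at least $\|x-y\|/2$, and the corresponding factor in \eqref{h3} is at most $4t/\|x-y\|$. The left side of \eqref{h3} is thus at most $8t/\|x-y\|$ times the mean of $|h_t|$. Now use \eqref{h2} and the Cauchy-Schwarz inequality.
\end{proof}

Coalescing Brownian motions on the circle, started from space-time points $(s_j,x_j)$, are continuous local martingales $(B_t^j)_{t\geq s_j}$ in a common filtration, with $B^j_{s_j}=x_j$ and
\begin{equation}\label{cbm}
\langle B^i,B^j\rangle_t=(t-T^{ij})^+,\qquad T^{ij}=\inf\{t\geq s_i\vee s_j\colon B^i_t-B^j_t\in2\pi\ZZ\}.
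\end{equation}
These properties determine their joint law \cite[Proposition 2.2]{NT15}. The same is true up to a finite time horizon, since the paths can be continued beyond it as coalescing Brownian motions.

\begin{theorem}\label{paththm}
For any finite set of points $(s_j,x_j)\in[0,\infty)\times\RR$, the trajectories $(\bar\Gamma_{N_t,N_{s_j}}(x_j))_{t\geq s_j}$ converge jointly in distribution, locally uniformly in $t$, to $(B^j_{v(t)})_{t\geq s_j}$. Here $v$ is given by \eqref{clock}, and the $B^j$ are coalescing Brownian motions on the circle started from $(v(s_j),x_j)$.
\end{theorem}

\begin{proof}
We first consider one trajectory $X_k=\bar\Gamma_{k,N_s}(x)$, up to a fixed time $T>s$. Modulo $2\pi$, the variable $u_k=X_{k-1}-\theta_k$ is uniform and independent of $\cF_{k-1}$. Hence
\[
Y_n=x+\sum_{k=N_s+1}^nh_{c_k^*}(u_k)
\]
is an $(\cF_n)$-martingale with independent increments.

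Take $N=N_T$ in Theorem \ref{capthm}. For small $\capc$, on the event \eqref{capbound}, we have $c_k\geq c_k^*/4$ and $c_k^*\geq\capc^2$ for all $k\leq N$. On that event, \eqref{h1} gives
\[
\max_{N_s\leq n\leq N}|X_n-Y_n|\leq\sum_{k=N_s+1}^N\frac{4\alpha\delta c_k^*}{\sqrt{\|u_k\|^2+\capc^2}}.
\]
The expectation of the right side is $\mathcal{O}(\delta\alpha C_N^*\log\capc^{-1})$, and $\alpha C_N^*=\mathcal{O}(\log\capc^{-1})$ by \eqref{riemann}. As $\delta=\mathcal{O}(\capc^{1/20})$, the left side tends to $0$ in probability.

The increments of $Y$ are bounded by $2\sqrt\capc$. By \eqref{h2} and \eqref{star},
\[
\operatorname{Var}Y_{N_t}=\Big(\frac{16}{3\pi}+o(1)\Big)\sum_{k=N_s+1}^{N_t}(c_k^*)^{3/2}
=\frac{16}{3\pi}\int_s^t\frac{du}{(1+\alpha\capc^{-1/2}u)^{3/2}}+o(1)\to v(t)-v(s).
\]
The invariance principle \cite[Theorem 7.1.4]{EK86} now proves the theorem for one trajectory. When $a=\infty$ the limit is constant and there is nothing more to prove, so assume that $a<\infty$.

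For several trajectories $X^j$, with corresponding martingales $Y^j$, the predictable covariations are
\[
V^{ij}_n=\sum_{k=N_{s_i\vee s_j}+1}^n\avg h_{c_k^*}(X^i_{k-1}-\theta)\,h_{c_k^*}(X^j_{k-1}-\theta)\,d\theta.
\]
Each term is at most $2\capc^{3/2}$ in modulus, by \eqref{h2}. The processes $(X^j_{N_t},Y^j_{N_t},V^{ij}_{N_t})$ are therefore jointly tight, and every subsequential limit has the form $(Z^j_t,Z^j_t,Q^{ij}_t)$, with $Z^j$ continuous and $Q^{ij}$ Lipschitz. Since $Y^j$ has bounded independent increments and bounded variance, its fourth moments are bounded on $[s_j,T]$. By uniform integrability, the martingale property of $Y^j$ and of $Y^iY^j-V^{ij}$ passes to the limit. Thus the $Z^j$ are martingales in a common filtration, with $\langle Z^i,Z^j\rangle=Q^{ij}$ and $Q^{jj}_t=v(t)-v(s_j)$.

Let $T^{ij}$ be the first time at which $Z^i-Z^j\in2\pi\ZZ$. By \eqref{h3}, the steps at which $\|X^i_{k-1}-X^j_{k-1}\|$ exceeds a fixed positive number contribute $\mathcal{O}(\capc^{7/4}N)=o(1)$ to $V^{ij}$. Hence $Q^{ij}$ vanishes up to time $T^{ij}$.

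The flow preserves order and commutes with translation by $2\pi$. So, for each $m\in\ZZ$, the difference $X^i-X^j-2\pi m$ never takes both signs, and neither does $Z^i-Z^j-2\pi m$. A continuous martingale is a time change of Brownian motion, so one with this property stays at $0$ once it gets there. Thus $Z^i-Z^j$ is constant after $T^{ij}$, and $Q^{ij}_t=(v(t)-v(T^{ij}))^+$. On the clock $v$ this is \eqref{cbm}, which identifies the limit.
\end{proof}

To pass from trajectories to flows, we recall some facts from \cite[Section 3]{NT15}, rescaled to the circle $\RR/2\pi\ZZ$. Let $\cD$ be the set of non-decreasing maps $g\colon\RR\to\RR$ with $g(x+2\pi)=g(x)+2\pi$. Two maps are identified if they have the same left- and right-continuous versions $g^-$ and $g^+$. The metric on $\cD$ is characterized by
\[
d_{\cD}(g,\tilde g)\leq\eps\iff g^-(x-\eps)-\eps\leq\tilde g^-(x)\leq\tilde g^+(x)\leq g^+(x+\eps)+\eps\quad\text{for all }x.
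\]
The coalescing Brownian flow is a random family $(F_{t,s})_{s\leq t}$ in $\cD$ that is continuous in $(s,t)$, with $F_{s,s}$ the identity and
\begin{equation}\label{weakflow}
F^-_{t,s}\circ F^-_{s,r}\leq F^-_{t,r}\leq F^+_{t,r}\leq F^+_{t,s}\circ F^+_{s,r},\qquad r\leq s\leq t.
\end{equation}
From any countable set of starting points, the trajectories of $F^+$ and $F^-$ agree almost surely and are coalescing Brownian motions.

\begin{theorem}\label{flowthm}
Along any sequence $\capc\to0$, the models can be coupled with a coalescing Brownian flow $F$ so that, almost surely, for every $T>0$,
\[
\sup_{0\leq s\leq t\leq T}d_{\cD}\big(\bar\Gamma_{N_t,N_s},F_{v(t),v(s)}\big)\to0.
\]
In particular, the rescaled harmonic measure flow converges weakly to $(F_{v(t),v(s)})_{s\leq t}$ in the flow space $D^\circ([0,\infty),\cD)$ of \cite{NT15}.
\end{theorem}

\begin{proof}
Write $G_{t,s}=\bar\Gamma_{N_t,N_s}$ and $\psi_{t,s}=F_{v(t),v(s)}$. We use Theorem \ref{paththm} together with the Skorokhod representation and transfer theorems \cite[Theorems 4.30 and 6.10]{Kal02}. These give a coupling in which, almost surely, $G_{t,r}(y)\to\psi^+_{t,r}(y)=\psi^-_{t,r}(y)$ locally uniformly in $t\geq r$, for all rational $r\geq0$ and all $y\in2\pi\QQ$.

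Fix $T$ and a positive $\eps\in2\pi\QQ$. By continuity of $\psi$, there is a rational $\lambda>0$ such that $|\psi^\pm_{s,r}(y)-y|\leq\eps$ for all $y$, whenever $0\leq r\leq s\leq T$ and $s-r\leq\lambda$. Up to periodicity, the grid $(\lambda\ZZ\cap[0,T])\times\eps\ZZ$ is finite. For small $\capc$, all trajectories from this grid therefore stay within $\eps$ of their limits up to time $T$.

Given $0\leq s\leq t\leq T$ and $x\in\RR$, choose a grid point $(r,y)$ with $r\leq s<r+\lambda$ and $x+2\eps\leq y<x+3\eps$. Then $G_{s,r}(y)\geq x$ and $\psi^+_{s,r}(y)\leq x+4\eps$. By monotonicity and \eqref{weakflow},
\[
G_{t,s}(x)\leq G_{t,s}(G_{s,r}(y))=G_{t,r}(y)\leq\psi^+_{t,r}(y)+\eps\leq\psi^+_{t,s}(x+4\eps)+\eps.
\]
A grid point to the left of $x$ gives $G_{t,s}(x)\geq\psi^-_{t,s}(x-4\eps)-\eps$ in the same way. Hence $d_{\cD}(G_{t,s},\psi_{t,s})\leq4\eps$, which proves the first assertion.

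The topology of $D^\circ([0,\infty),\cD)$ is a Skorokhod-type topology on flows indexed by time intervals \cite[Section 5]{NT15}, and it is weaker than locally uniform convergence. Including or omitting an endpoint of an interval amounts to moving $s$ or $t$ by at most $\capc^{3/2}$. Since $\psi$ is continuous, the second assertion follows from the first.
\end{proof}

\end{document}
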